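\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\vv}{\langle v \rangle}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\title[Global existence for isotropic Boltzmann]{A short proof of global existence for the isotropic Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snelson introduced an isotropic model of the non-cutoff Boltzmann equation and showed that, for some very soft potentials, its space homogeneous version has global smooth solutions with nonincreasing $L^2$ norm. We give a short and self-contained proof of this theorem, including local existence and uniqueness. The $L^2$ estimate comes from convexity and an inversion in the unit sphere. The $L^\infty$ estimate comes from comparing two Riesz potentials of the solution at a maximum point. A single unweighted energy estimate then gives both local existence and continuation. The proof covers the larger range $-(d+4s)/3\le\gamma<-2s$, and shows that an interval of $L^p$ norms is nonincreasing.\\
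\noindent \textbf{MSC(2020)}: 35Q20, 35B60, 35R11.\\
\noindent \textbf{Keywords}: isotropic Boltzmann equation, very soft potentials, maximum principle
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: the isotropic Boltzmann equation}

In the non-cutoff Boltzmann equation, collisions act on the velocity distribution $f(t,v)\geq 0$ of a gas through a diffusion of order $2s\in(0,2)$ and a reaction term proportional to $f\,[f\ast|\cdot|^\gamma]$. For very soft potentials, meaning $\gamma+2s<0$, bounds on mass, energy, and entropy are too weak to show that the diffusion dominates. To study this competition in a simpler geometry, Snelson \cite{snelson} proposed the {\it isotropic Boltzmann equation}. Its space homogeneous form is
\begin{equation}\label{e:main}
\partial_t f = Q(f,f), \qquad f(0,\cdot) = f_{\rm in},
\end{equation}
where $v\in\R^d$ and, with a principal value at $w=0$,
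\begin{equation}\label{e:Qdef}
Q(g,h)(v) = c_{d,\gamma,s}\iint \frac{|v-v_*+w|^{\gamma+2s}}{|w|^{d+2s}}\big[h(v+w)g(v_*-w) - h(v)g(v_*)\big]\dd w\dd v_*.
\end{equation}
We rescale time so that the positive constant $c_{d,\gamma,s}$ equals $1$.

The main theorem of that paper \cite[Theorem 1.1]{snelson} assumes $d\geq 3$ and
\begin{equation}\label{e:old-range}
\max\left\{-\frac{d+4s}3,\, -2s-\frac{4s}d\right\}\leq \gamma<-2.
\end{equation}
It states that nonnegative, smooth, rapidly decaying (that is, Schwartz) data give rise to a unique global smooth solution $f\geq0$, whose $L^2$ norm is nonincreasing. The purpose of this article is to prove that theorem by a simpler argument.

\subsection{Main result}

Write $\vv=\sqrt{1+|v|^2}$, let $\|\cdot\|_p$ be the norm of $L^p(\R^d)$, and set
\[
\|g\|_* = \|g\|_1+\|g\|_\infty, \qquad X_n = L^1(\R^d)\cap H^n(\R^d), \qquad X = \bigcap_{n\geq 0}X_n.
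\]
By a {\it classical solution} we mean a pointwise solution $f\geq 0$ such that $f$, $\partial_t f$, $\nabla_v f$, $D_v^2f$ are continuous and $\|f(t)\|_*$ is bounded on compact time intervals.

\begin{theorem}\label{t:main}
Suppose that $d\geq 3$, $s\in(0,1)$, and
\begin{equation}\label{e:range}
-\frac{d+4s}{3}\leq\gamma<-2s.
\end{equation}
Let $f_{\rm in}\in X$ be nonnegative, with $\vv^{3|\gamma+2s|}f_{\rm in}\in L^1(\R^d)$. Then \eqref{e:main} has exactly one classical solution $f$ on $[0,\infty)\times\R^d$. It belongs to $C^\infty([0,\infty),X)$, so it is smooth in $(t,v)$. Moreover, $\|f(t)\|_p$ is nonincreasing in $t$ whenever
\[
1\leq p\leq \frac{d+\gamma}{|\gamma+2s|},
\]
and in particular for $p=2$.
\end{theorem}

This contains \cite[Theorem 1.1]{snelson}. Indeed, \eqref{e:old-range} implies \eqref{e:range}, and Schwartz data are admissible. Also, the uniqueness class of \cite[Theorem 1.3]{snelson} consists of classical solutions, since it requires $H^{d+3}$ regularity with a weight $\vv^q$, where $q>d+\gamma+2s>d/2$.

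As a by-product, two of the three restrictions in \eqref{e:old-range} are removed. For $d=3$, every $s\in(0,1)$ is now allowed, whereas \eqref{e:old-range} forces $s>3/4$. Removing these restrictions and bounding higher $L^p$ norms are among the open problems listed in \cite{snelson}.

The proof rests on three observations. Put $\alpha=|\gamma+2s|$.
\begin{itemize}
\item The operator $Q(g,\cdot)$ is a superposition of translates of one jump operator, for which $|v|^{-\alpha}$ is a stationary state. Comparing with this state reduces the $L^p$ estimate to the sign of one integral. After an inversion, the integrand itself has a sign.
\item For $m=\alpha$ and $m=3\alpha$, the average $f\ast\langle\cdot\rangle^{-m}$ changes by at most a factor $e^{Ct}$ at each point. Together with the $L^2$ bound, this shows that the diffusion coefficient $f\ast|\cdot|^{-\alpha}$ controls a strictly more singular potential of $f$, uniformly in $v$. It follows that $Q(f,f)\le0$ at any sufficiently high maximum.
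\item The growth of every $H^n$ norm is controlled by $\|f\|_*$ alone, with no weights and no use of ellipticity.
\end{itemize}

\subsection{Local existence}

The last observation gives a time of existence that does not depend on derivatives of the data, so no separate regularity theory is needed to continue solutions.

\begin{theorem}\label{t:local}
Let $d$, $\gamma$, $s$ be as in Theorem \ref{t:main}.
\begin{enumerate}
\item[(a)] There is $c=c(d,\gamma,s)>0$ such that, for every nonzero $f_{\rm in}\in X$ with $f_{\rm in}\geq 0$, problem \eqref{e:main} has a nonnegative solution in $C^\infty([0,T],X)$ with $T=c/\|f_{\rm in}\|_*$.
\item[(b)] For any $T>0$, a solution in $C^1([0,T],X)$ coincides with every classical solution on $[0,T]$ that has the same initial data.
\end{enumerate}
\end{theorem}

Unweighted spaces are natural here, because the equation creates polynomial tails at once. If $f_{\rm in}\not\equiv0$ has compact support, then \eqref{e:gain-loss} below gives $\partial_tf(0,v)\approx|v|^{\gamma-d}$ for large $v$. Accordingly, and in contrast with the last assertion of \cite[Theorem 1.3]{snelson}, we neither claim nor use that rapid decay persists.

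\subsection{Comparison with earlier work}

The general plan, from $L^2$ to $L^\infty$ to continuation, is Snelson's. In \cite{snelson}, the first step uses the sharp weighted fractional Hardy inequality of Dyda-Kijaczko \cite{dyda}, followed by a comparison of explicit constants through the digamma function. The second uses a bound on the second moment, a lower bound derived from the entropy, and a barrier argument with separate cases for large and small velocities. The third uses pointwise decay estimates, a coercive Sobolev bootstrap, and a local theory in weighted spaces. We use none of these results. Apart from textbook facts, our only outside input is the Gagliardo-Nirenberg inequality \eqref{e:GN}.

The limit $s\to1$ of \eqref{e:main} is the isotropic Landau equation of Krieger-Strain \cite{krieger}. For that equation, Gualdani-Guillen \cite{gualdani} proved that the $L^p$ norm is nonincreasing when $1\le p\leq(d+\gamma)/|\gamma+2|$, which is the limit of our range. The idea of proving an inequality for a point mass and then averaging over its translates is theirs. Monotonicity of the Fisher information has since given global regularity for the homogeneous Landau \cite{guillen}, isotropic Landau \cite{bowman}, and Boltzmann \cite{imbert} equations. Those results do not treat \eqref{e:Qdef}, and we know of no proof of Snelson's theorem other than the original one.

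Several of our tools are borrowed. Section \ref{s:Lp} is a ground state substitution in the manner of Frank-Lieb-Seiringer \cite{FLS} and Frank-Seiringer \cite{FS}; see \cite{bogdan} for an $L^p$ version. The change of variables $|u|\mapsto1/|u|$ appears in \cite[Section 3]{FS}. What shortens the argument here is that we substitute the stationary state $|v|^{-\alpha}$ in place of the Hardy optimizer, so no constant has to be computed. Power-law test functions like those of Lemma \ref{l:averages} are familiar in fractional diffusion \cite{bonforte}. Nonlinear bounds for a nonlocal diffusion at a maximum point can be found in Constantin-Vicol \cite{constantin} and, for the Boltzmann equation, in Silvestre \cite{silvestre}. Finally, the worst term of the energy estimate is handled by symmetrization, as it is in \cite{snelson}.

\subsection{Notation}

From now on, $d\geq3$ and \eqref{e:range} holds. In terms of $\alpha=-(\gamma+2s)>0$, this says $3\alpha+2s\leq d$. In particular,
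\begin{equation}\label{e:exponents}
\alpha+\frac s2<\frac d3,\qquad \alpha+s<\frac d2,\qquad -\gamma<\alpha+2<d.
\end{equation}
For $\eps\in[0,1]$, we put
\[
K(v)=|v|^{-\alpha},\quad a_g=K\ast g,\quad k_\eps(w)=|w|^{-d-2s}\mathbf 1_{\{|w|>\eps\}},\quad \delta_wh(v)=h(v+w)-h(v).
\]
The subscript $\eps$ is dropped when $\eps=0$. Integrals are over $\R^d$ unless a domain is shown. Constants implied by $\lesssim$ and $\approx$ may depend on $d$, $\gamma$, $s$, and the exponents at hand, but never on $\eps$.

\subsection{Organization of the paper}

Section \ref{s:prelim} records basic facts about $Q$. The $L^p$ and $L^\infty$ estimates are proved in Sections \ref{s:Lp} and \ref{s:Linfty}, and Theorem \ref{t:main} is deduced in Section \ref{s:global}. Section \ref{s:local} proves Theorem \ref{t:local}, independently of Sections \ref{s:Lp}--\ref{s:global}. Two routine product estimates are proved in Appendix \ref{s:app}.

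\section{Basic properties and tools}\label{s:prelim}

\subsection{Integro-differential form}

For $\eps\in[0,1]$, define
\[
L_\eps h=\frac12\int(\delta_wh+\delta_{-w}h)\,k_\eps(w)\dd w,\qquad Q_\eps(g,h)=a_gL_\eps h-hL_\eps a_g.
\]
Thus $L$ is a positive multiple of $-(-\Delta)^s$. When $\eps>0$,
\begin{equation}\label{e:gain-loss}
Q_\eps(g,h)(v)=\int\big[a_g(v)h(u)-a_g(u)h(v)\big]k_\eps(u-v)\dd u.
\end{equation}
This is what one gets by restricting \eqref{e:Qdef} to $|w|>\eps$ and integrating in $v_*$. Hence $Q_0$ is the operator $Q$. Taylor's formula gives, for $1\le p\le\infty$,
\begin{equation}\label{e:L}
\|L_\eps h\|_p\lesssim\|h\|_{W^{2,p}},\qquad \|(L-L_\eps)h\|_p\lesssim\eps^{2-2s}\|h\|_{W^{2,p}}.
\end{equation}

\subsection{Bounds for potentials}

Let $h=|\cdot|^{-\lambda}$ with $0<\lambda<d$. The integral $\int|\delta_wh+\delta_{-w}h|\,k(w)\dd w$ is finite for $v\neq0$, and as a function of $v$ it is radial and homogeneous of degree $-\lambda-2s$. Therefore
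\begin{equation}\label{e:power}
\big|L_\eps|\cdot|^{-\lambda}\big|\lesssim|\cdot|^{-\lambda-2s},\qquad |L_\eps a_g|\lesssim|g|\ast|\cdot|^\gamma,
\end{equation}
the second bound following from the case $\lambda=\alpha$ and Fubini's theorem. Splitting a convolution at distance $1$ shows that
\begin{equation}\label{e:conv}
\big\||g|\ast|\cdot|^{-\lambda}\big\|_\infty\lesssim
\begin{cases}\|g\|_*, & 0<\lambda<d,\\ \|g\|_1+\|g\|_2, & 0<\lambda<d/2.\end{cases}
\end{equation}
We have $|D^jK|\lesssim|\cdot|^{-\alpha-j}$ and $|K(u)-K(v)|\lesssim|u-v|^s(|u|^{-\alpha-s}+|v|^{-\alpha-s})$. By \eqref{e:exponents} and \eqref{e:conv}, it follows that
\begin{equation}\label{e:a}
\|a_g\|_{W^{2,\infty}}\lesssim\|g\|_*,\qquad \|a_g\|_\infty+[a_g]_{C^s}\lesssim\|g\|_1+\|g\|_2.
\end{equation}
These bounds imply that $Q_\eps(g,h)\to Q(g,h)$ in $L^1$ as $\eps\to0$, for all $g,h\in X$; see Lemma \ref{l:L1}.

\subsection{Weak formulation}

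Let $g\in L^1\cap L^\infty$, $h\in L^1$, $\varphi\in C^2_b$, and $\eps\in(0,1]$. Exchanging $u$ and $v$ in the first term of \eqref{e:gain-loss} gives
\begin{equation}\label{e:weak}
\int\varphi\,Q_\eps(g,h)\dd v=\int h(v)\int a_g(v+w)\,\delta_w\varphi(v)\,k_\eps(w)\dd w\dd v.
\end{equation}
In particular, $\int Q_\eps(g,h)\dd v=0$. Letting $\eps\to0$, we see that solutions of \eqref{e:main} in $C^1([0,T),X)$ conserve mass.

\begin{lemma}\label{l:test}
For $g$, $h$, $\varphi$, and $\eps$ as above,
\[
\left|\int\varphi\,Q_\eps(g,h)\dd v\right|\lesssim(\|g\|_1+\|g\|_2)\int|h|\,\varphi^\sharp\dd v,
\]
where $\varphi^\sharp(v)=\|\varphi\|_{C^2(B_1(v))}+\int_{|w|>1}|\varphi(v+w)|\,k(w)\dd w$.
\end{lemma}

\begin{proof}
The region $|w|>1$ contributes $O(\|a_g\|_\infty\varphi^\sharp(v))$ to the inner integral of \eqref{e:weak}. For $|w|\leq1$, \eqref{e:a} gives
\[
\big|a_g(v+w)\,\delta_w\varphi(v)-a_g(v)\,w\cdot\nabla\varphi(v)\big|\lesssim(\|g\|_1+\|g\|_2)\,|w|^{1+s}\varphi^\sharp(v).
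\]
The subtracted term is odd in $w$, and $|w|^{1+s}k(w)$ is integrable on $B_1$.
\end{proof}

\subsection{Evolution of the maximum}

Let $f\geq 0$ be of class $C^1$ in time, with values in the continuous functions vanishing at infinity. Then $M(t)=\max f(t,\cdot)$ is locally Lipschitz. If $v_t$ is a maximum point of $f(t,\cdot)$, then
\begin{equation}\label{e:max}
M'(t)=\partial_tf(t,v_t)\quad\text{for a.e. }t,
\end{equation}
because $M(\tau)-f(\tau,v_t)$ has a minimum at $\tau=t$.

\section{Time-independent $L^p$ bounds}\label{s:Lp}

\begin{theorem}\label{t:Lp}
Let $1<p\leq(d+\gamma)/\alpha$. For all nonnegative $g,h\in X$,
\[
\int h^{p-1}Q(g,h)\dd v\leq0.
\]
Consequently, $\|f(t)\|_p$ is nonincreasing for every nonnegative solution $f\in C^1([0,T),X)$ of \eqref{e:main}.
\end{theorem}

The value $p=2$ is allowed, since $2\alpha\le d+\gamma$ is the same as $3\alpha+2s\leq d$.

\begin{proof}
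We apply the convexity inequality $py^{p-1}(x-y)\leq x^p-y^p$ with $x=K(v)h(u)/K(u)$ and $y=h(v)$, and multiply by $K(u)$:
\[
p\,h(v)^{p-1}\big[K(v)h(u)-K(u)h(v)\big]\leq K(v)^pK(u)^{1-p}h(u)^p-K(u)h(v)^p.
\]
Integrate against $k_\eps(u-v)\dd u\dd v$ with $\eps>0$, and exchange $u$ and $v$ in the first term on the right. The right side becomes $\int h^pW_\eps\dd v$, where
\[
W_\eps(v)=\int\big[K(u)^pK(v)^{1-p}-K(u)\big]k_\eps(u-v)\dd u.
\]
Doing the same with $K(\cdot-v_*)$ in place of $K$, and integrating against $g(v_*)\dd v_*$, we find
\[
p\int h^{p-1}Q_\eps(g,h)\dd v\leq\int h^p\,(g\ast W_\eps)\dd v.
\]
Now $W_\eps=K^{1-p}L_\eps(K^p)-L_\eps K$ and $p\alpha<d$. So $|W_\eps|\lesssim|\cdot|^\gamma$ by \eqref{e:power}, and away from the origin $W_\eps$ converges pointwise to a homogeneous function $W$. By dominated convergence, it suffices to show that $W(e)\leq0$ for every unit vector $e$.

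By definition,
\[
W(e)=\lim_{\eps\to0}\int_{|u-e|>\eps}\frac{|u|^{-p\alpha}-|u|^{-\alpha}}{|u-e|^{d+2s}}\dd u.
\]
The inversion $u\mapsto u/|u|^2$ has Jacobian $|u|^{-2d}$ and turns $|u-e|$ into $|u-e|/|u|$. Hence we also have
\[
W(e)=\lim_{\eps\to0}\int_{|u-e|>\eps|u|}\frac{|u|^{2s-d}\,(|u|^{p\alpha}-|u|^{\alpha})}{|u-e|^{d+2s}}\dd u.
\]
The two domains differ only within a shell $|u-e|=\eps+O(\eps^2)$. This shell has volume $O(\eps^{d+1})$, and the integrands are $O(\eps^{1-d-2s})$ on it, so it contributes nothing in the limit. Adding the two formulas gives
\[
2W(e)=\int\frac{\big(1-|u|^{(p-1)\alpha}\big)\big(1-|u|^{p\alpha-(d+\gamma)}\big)}{|u|^{p\alpha}\,|u-e|^{d+2s}}\dd u.
\]
Since $(p-1)\alpha>0\geq p\alpha-(d+\gamma)$, the integrand is nonpositive.
\end{proof}

\section{Global upper bounds}\label{s:Linfty}

In this section, $T<\infty$ and $f\in C^1([0,T),X)$ is a nonnegative solution of \eqref{e:main}, with $f_{\rm in}\not\equiv0$ as in Theorem \ref{t:main}. Constants may also depend on $f_{\rm in}$ and $T$, but not on $(t,v)\in[0,T)\times\R^d$. Conservation of mass and Theorem \ref{t:Lp} give
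\begin{equation}\label{e:L1L2}
\|f(t)\|_1+\|f(t)\|_2\lesssim1.
\end{equation}
The first lemma supplies both a lower bound for $a_f$ and an upper bound for the mass near a given velocity.

\begin{lemma}\label{l:averages}
For $m\in\{\alpha,3\alpha\}$, one has $[f(t)\ast\langle\cdot\rangle^{-m}](v)\approx\vv^{-m}$.
\end{lemma}

\begin{proof}
Let $\varphi=\langle\cdot\rangle^{-m}$. Since $\vv\leq\langle v+w\rangle+|w|$ and $m\leq d+2s$,
\[
\frac{\varphi(v+w)}{\varphi(v)}\,k(w)\leq\left(1+\frac{|w|}{\langle v+w\rangle}\right)^{d+2s}k(w)\lesssim k(w)+\langle v+w\rangle^{-d-2s}.
\]
The integral of the right side over $|w|>1$ is bounded uniformly in $v$. Also $\|\varphi\|_{C^2(B_1(v))}\lesssim\varphi(v)$, so $\varphi^\sharp\lesssim\varphi$. We apply Lemma \ref{l:test} to the translates of $\varphi$, let $\eps\to0$, and use \eqref{e:L1L2} to obtain
\[
|\partial_t(f\ast\varphi)|\lesssim f\ast\varphi.
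\]
Thus $f(t)\ast\varphi\approx f_{\rm in}\ast\varphi$. Finally, $f_{\rm in}\ast\varphi\approx\varphi$, because $\langle u\rangle^{-m}\lesssim\varphi(v-u)/\varphi(v)\lesssim\langle u\rangle^m$ and $\langle\cdot\rangle^mf_{\rm in}\in L^1$.
\end{proof}

\begin{lemma}\label{l:compare}
Let $\mu=\alpha+s/2$ and $b=f\ast|\cdot|^{-\mu}$. Then $b\lesssim a_f\lesssim1$.
\end{lemma}

\begin{proof}
The bound $a_f\lesssim1$ follows from \eqref{e:a} and \eqref{e:L1L2}. In the integral defining $b$, the region $|w|>1$ contributes at most $a_f$. For the rest, we use H\"older's inequality, the fact that $3\mu<d$, and both cases of Lemma \ref{l:averages}:
\[
\begin{split}
\int_{B_1}\frac{f(v+w)}{|w|^{\mu}}\dd w&\leq\left(\int_{B_1(v)}f\right)^{1/3}\left(\int f^2\right)^{1/3}\left(\int_{B_1}|w|^{-3\mu}\dd w\right)^{1/3}\\
&\lesssim\big[f\ast\langle\cdot\rangle^{-3\alpha}\big](v)^{1/3}\approx\big[f\ast\langle\cdot\rangle^{-\alpha}\big](v)\leq a_f(v).
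\end{split}
\]
This proves the lemma.
\end{proof}

\begin{proposition}\label{p:Linfty}
The solution $f$ is bounded on $[0,T)\times\R^d$.
\end{proposition}

\begin{proof}
Fix $t$, let $v$ be a point where $f(t,\cdot)$ attains its maximum $M>0$, and evaluate all quantities there. Write $\int_{|w|>r}k(w)\dd w=c_0r^{-2s}$, and choose $r>0$ so that
\[
c_0Mr^{d-\mu}=2b.
\]
Since $\delta_wf(v)\leq0$ for every $w$,
\[
Lf\leq\int_{|w|>r}\big(f(v+w)-M\big)k(w)\dd w\leq b\,r^{\mu-d-2s}-c_0Mr^{-2s}=-\frac{c_0}2Mr^{-2s}.
\]
We split the reaction term at the same radius. Since $\mu+\gamma=s/2-2s<0$, \eqref{e:power} and Lemma \ref{l:compare} give
\[
|La_f|\lesssim f\ast|\cdot|^\gamma\lesssim Mr^{d+\gamma}+b\,r^{\mu+\gamma}\approx b\,r^{\mu+\gamma}\lesssim a_f\,r^{s/2-2s}.
\]
Therefore
\[
Q(f,f)=a_fLf-MLa_f\leq a_fMr^{-2s}\left(Cr^{s/2}-\frac{c_0}2\right).
\]
As $b\lesssim1$, we have $r^{d-\mu}\lesssim1/M$. So the right side is negative whenever $M$ exceeds some constant $N$ independent of $t$. By \eqref{e:max}, $\|f(t)\|_\infty\leq\max\{N,\|f_{\rm in}\|_\infty\}$.
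\end{proof}

\section{Proof of global existence}\label{s:global}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $f_{\rm in}\equiv0$, we take $f\equiv0$. Otherwise, Theorem \ref{t:local} provides a nonnegative solution $f\in C^\infty([0,T_*),X)$ with $T_*$ maximal. Suppose $T_*<\infty$. By conservation of mass and Proposition \ref{p:Linfty}, $S=\sup_{t<T_*}\|f(t)\|_*$ is finite. We apply Theorem \ref{t:local}(a) starting from a time $t_0\in[0,T_*)$ with $T_*-t_0<c/S$. The new solution agrees with $f$ on $[t_0,T_*)$ by Theorem \ref{t:local}(b), and it exists beyond $T_*$. This is a contradiction, so $T_*=\infty$.

Uniqueness follows from Theorem \ref{t:local}(b). The monotonicity of $\|f(t)\|_p$ is Theorem \ref{t:Lp} for $p>1$, and conservation of mass for $p=1$.
\end{proof}

\section{Local existence}\label{s:local}

For $\eps>0$, the truncated equation is an ordinary differential equation in $X_n$. We bound its solutions uniformly in $\eps$. A stability estimate in $L^1$ then gives both convergence as $\eps\to0$ and uniqueness.

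\begin{lemma}\label{l:truncated}
There is $c=c(d,\gamma,s)>0$ with the following property. Let $f_{\rm in}\in X$ be nonnegative and nonzero, and let $T=c/\|f_{\rm in}\|_*$. For each $\eps\in(0,1]$, the equation $\partial_tf=Q_\eps(f,f)$ has a nonnegative solution $f_\eps\in C^1([0,T],X)$ with data $f_{\rm in}$. For every $n$, these solutions are bounded in $C([0,T],X_n)$ uniformly in $\eps$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and $n\geq d$. By Lemma \ref{l:product}, $Q_\eps$ is a bounded bilinear map on $X_n$, so Picard's theorem gives a unique maximal solution $f$ with values in $X_n$. By \eqref{e:gain-loss}, for any ball of $X_n$ there is $\Lambda>0$ such that $Q_\eps(g,g)+\Lambda g\geq0$ for all $g\geq0$ in that ball. Running the Picard iteration in the form
\[
f(t)=e^{-\Lambda t}f(0)+\int_0^te^{-\Lambda(t-\tau)}\big[Q_\eps(f,f)+\Lambda f\big](\tau)\dd\tau
\]
on successive short intervals shows that $f\geq0$.

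The mass of $f$ is constant by \eqref{e:weak}. At a maximum point of $f$ we have $L_\eps f\le 0$, so $Q_\eps(f,f)\lesssim\|f\|_*^2$ there, by \eqref{e:L} and \eqref{e:a}. By \eqref{e:max}, $\frac{d}{dt}\|f\|_*\leq C_0\|f\|_*^2$ almost everywhere, with $C_0=C_0(d,\gamma,s)$. Taking $c=1/(2C_0)$, we get
\begin{equation}\label{e:double}
\|f(t)\|_*\leq2\|f_{\rm in}\|_*
\end{equation}
for all $t\leq T$ in the interval of existence.

We claim that
\begin{equation}\label{e:energy}
\frac d{dt}\|f\|_{H^n}^2\lesssim\|f\|_*\|f\|_{H^n}^2.
\end{equation}
Write $a=a_f$. For $|\beta|\leq n$, the Leibniz rule gives
\[
\frac12\frac d{dt}\|\partial^\beta f\|_2^2=\sum_{\beta'+\beta''=\beta}\binom{\beta}{\beta'}\int\partial^\beta f\,\Big(\partial^{\beta'}a\;L_\eps\partial^{\beta''}f-\partial^{\beta''}f\;L_\eps\partial^{\beta'}a\Big)\dd v.
\]
Lemma \ref{l:product} and Cauchy-Schwarz handle the second product in all cases, and the first when $|\beta'|\geq2$. Two cases of the first product remain.

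\medskip
\noindent{\it Case 1: $\beta'=0$.} Let $G=\partial^\beta f$. We have $2G\,\delta_wG\leq\delta_w(G^2)$, as in \cite{cordoba}. Since $a\geq0$,
\[
2\int a\,G\,L_\eps G\dd v\leq\int a\,L_\eps(G^2)\dd v=\int G^2L_\eps a\dd v\lesssim\|f\|_*\|G\|_2^2.
\]

\noindent{\it Case 2: $\partial^{\beta'}=\partial_i$.} Let $A=\partial_ia$ and $G=\partial^{\beta''}f$, so that $\partial^\beta f=\partial_iG$. We symmetrize, use $\delta_w(A\,\partial_iG)=A\,\partial_i\delta_wG+\delta_wA\;\partial_iG(\cdot+w)$, and integrate by parts:
\[
\begin{split}
\int A\,\partial_iG\,L_\eps G\dd v&=-\frac12\iint\delta_w(A\,\partial_iG)\,\delta_wG\;k_\eps(w)\dd v\dd w\\
&=\iint\left[\frac14\,\partial_iA\,(\delta_wG)^2-\frac12\,\delta_wA\;\partial_iG(v+w)\,\delta_wG\right]k_\eps(w)\dd v\dd w.
\end{split}
\]
By \eqref{e:a}, $\|\partial_iA\|_\infty\lesssim\|f\|_*$ and $\|\delta_wA\|_\infty\lesssim\min\{1,|w|\}\|f\|_*$. Also $\|\delta_wG\|_2\lesssim\min\{1,|w|\}\|G\|_{H^1}$. Since $\min\{1,|w|^2\}k(w)$ is integrable, the expression is $\lesssim\|f\|_*\|G\|_{H^1}^2$.

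\medskip
This proves \eqref{e:energy}. With \eqref{e:double} and Gr\"onwall's inequality, it bounds $\|f(t)\|_{X_n}$ for $t\le T$ independently of $\eps$, so $f$ exists on all of $[0,T]$. By uniqueness in $X_d$, the solution does not depend on $n$.
\end{proof}

\begin{lemma}\label{l:stability}
Let $\eps,\eta\in[0,1]$. Let $f\in C^1([0,T],X)$ solve $\partial_tf=Q_\eps(f,f)$, and let $g$ be a classical solution of $\partial_tg=Q_\eta(g,g)$ on $[0,T]$ with $g(0)=f(0)$. Then
\[
\sup_{t\le T}\|f(t)-g(t)\|_1\leq C(\eps+\eta)^{2-2s}.
\]
Here $C$ depends only on $d$, $\gamma$, $s$, $T$, and upper bounds for $\|g(t)\|_*$ and $\|f(t)\|_{X_{n_0}}$, with $n_0$ from Lemma \ref{l:L1}.
\end{lemma}

\begin{proof}
The difference $h=f-g$ satisfies
\[
\partial_th=Q_\eta(g,h)+R,\qquad R=Q_\eta(h,f)+(Q_\eps-Q_\eta)(f,f),
\]
and Lemma \ref{l:L1} gives $\|R\|_1\leq C\|h\|_1+C(\eps+\eta)^{2-2s}$. Let $\chi\in C_c^\infty$ take values in $[0,1]$ and equal $1$ near the origin, and put $\chi_j=\chi(\cdot/j)$ for $j\geq1$. Then $\chi_j^\sharp\lesssim1$ uniformly in $j$.

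If $\eta>0$, then \eqref{e:gain-loss} and $a_g\geq0$ give Kato's inequality $\sgn(h)\,Q_\eta(g,h)\leq Q_\eta(g,|h|)$. Hence, by Lemma \ref{l:test},
\[
\int\chi_j\sgn(h)\,Q_\eta(g,h)\dd v\leq C\|h\|_1.
\]
This also holds for $\eta=0$. Indeed, at each time $h$ is bounded and $C^2$, and $a_g\in W^{2,\infty}$, so $Q_\eta(g,h)\to Q(g,h)$ locally uniformly as $\eta\to0$. We multiply the equation for $h$ by $\chi_j\sgn(h)$, integrate in $t$ and $v$, and let $j\to\infty$:
\[
\|h(t)\|_1\leq C\int_0^t\big(\|h(\tau)\|_1+(\eps+\eta)^{2-2s}\big)\dd\tau.
\]
The lemma now follows from Gr\"onwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Part (b) is Lemma \ref{l:stability} with $\eps=\eta=0$. For (a), the same lemma shows that the solutions $f_\eps$ of Lemma \ref{l:truncated} are Cauchy in $C([0,T],L^1)$ as $\eps\to0$. They are bounded in every $X_n$, so by interpolation they converge in $C([0,T],X)$ to some $f\geq0$. Lemma \ref{l:L1} lets us pass to the limit in the integrated equation:
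\[
f(t)=f_{\rm in}+\int_0^tQ(f,f)(\tau)\dd\tau.
\]
Since $Q:X\times X\to X$ is bilinear and continuous, induction gives $f\in C^j([0,T],X)$ for every $j$.
\end{proof}

\appendix

\section{Technical lemmas}\label{s:app}

We use the Gagliardo-Nirenberg inequality \cite{nirenberg} in the following form. For integers $n\ge1$ and $0\leq j\leq n$, and for $g\in L^r\cap H^n$ with $1\leq r\leq\infty$,
\begin{equation}\label{e:GN}
\|D^jg\|_q\lesssim\|g\|_r^{1-j/n}\|D^ng\|_2^{j/n},\qquad\frac1q=\frac{1-j/n}r+\frac j{2n}.
\end{equation}

\begin{lemma}\label{l:L1}
Fix an integer $n_0>\max\{d/\alpha,d+2\}$. For $g\in L^1\cap L^\infty$, $h\in X$, and $\eps\in[0,1]$,
\[
\|Q_\eps(g,h)\|_1\lesssim\|g\|_1\|h\|_{X_{n_0}},\qquad\|(Q-Q_\eps)(g,h)\|_1\lesssim\eps^{2-2s}\|g\|_*\|h\|_{X_{n_0}}.
\]
Moreover, $Q$ is continuous from $X\times X$ to $X$.
\end{lemma}

\begin{proof}
Let $q=n_0/(n_0-1)$. By \eqref{e:GN} with $j=2$ and $r=1$, and by Sobolev embedding, $\|h\|_{W^{2,q}}+\|h\|_{W^{2,\infty}}\lesssim\|h\|_{X_{n_0}}$. Since $K\in L^1+L^{n_0}$,
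\[
\|a_g\,\phi\|_1\leq\|g\|_1\big\|K\ast|\phi|\big\|_\infty\lesssim\|g\|_1\big(\|\phi\|_\infty+\|\phi\|_q\big).
\]
We apply this to $\phi=L_\eps h$ and $\phi=(L-L_\eps)h$, and use \eqref{e:L}. For the other term of $Q_\eps$, estimates \eqref{e:L}--\eqref{e:a} give
\[
\|hL_\eps a_g\|_1\lesssim\|g\|_1\big\||h|\ast|\cdot|^\gamma\big\|_\infty\lesssim\|g\|_1\|h\|_*,\qquad\|h(L-L_\eps)a_g\|_1\lesssim\eps^{2-2s}\|g\|_*\|h\|_1.
\]
This proves both inequalities. Finally, $\|a_g\|_{W^{n+2,\infty}}\lesssim\|g\|_1+\|g\|_{W^{n,\infty}}$ by \eqref{e:split} below. Hence $\|Q(g,h)\|_{H^n}\lesssim\|g\|_{X_{n+d}}\|h\|_{H^{n+2}}$ for every $n$, and continuity follows.
\end{proof}

\begin{lemma}\label{l:product}
Let $n\geq d$ and $\eps\in(0,1]$. Then $Q_\eps$ is a bounded bilinear map on $X_n$. For $g\in X_n$ and $|\beta'|+|\beta''|\leq n$, one has, uniformly in $\eps$,
\[
\begin{split}
\|\partial^{\beta''}g\;L_\eps\partial^{\beta'}a_g\|_2&\lesssim\|g\|_*\|g\|_{H^n},\\
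\|\partial^{\beta'}a_g\;L_\eps\partial^{\beta''}g\|_2&\lesssim\|g\|_*\|g\|_{H^n}\quad\text{if }|\beta'|\geq2.
\end{split}
\]
\end{lemma}

\begin{proof}
Since $\alpha+2<d$, a smooth cutoff splits $K$ as $K_1+K_2$, with $K_1\in W^{2,1}$ and $K_2\in C_b^\infty$. For all $j\geq0$ and $1\leq p\leq\infty$, Young's inequality gives
\begin{equation}\label{e:split}
\|K_1\ast g\|_{W^{j+2,p}}\lesssim\|g\|_{W^{j,p}},\qquad\|K_2\ast g\|_{W^{j,\infty}}\lesssim\|g\|_1.
\end{equation}
So $g\mapsto a_g$ is bounded from $X_n$ to $H^n+W^{n,\infty}$, a space that acts boundedly on $X_n$ by multiplication. For fixed $\eps>0$, $L_\eps$ is bounded on both spaces. This proves the first claim.

In the two products, \eqref{e:L} and \eqref{e:split} show that $K_2$ contributes at most a constant times $\|g\|_1\|g\|_{H^n}$. For $K_1$, put $j=|\beta'|$ in the first product and $j=|\beta'|-2$ in the second. By H\"older's inequality, \eqref{e:L}, and \eqref{e:split}, its contribution is at most a constant times
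\[
\|g\|_{W^{j,2n/j}}\,\|g\|_{W^{n-j,2n/(n-j)}},
\]
where $2n/0=\infty$. Now \eqref{e:GN} with $r=\infty$, together with H\"older's inequality for the term of order zero, gives $\|g\|_{W^{j,2n/j}}\lesssim\|g\|_\infty^{1-j/n}\|g\|_{H^n}^{j/n}$. The same holds with $n-j$ in place of $j$, so the product is $\lesssim\|g\|_\infty\|g\|_{H^n}$.
\end{proof}

\end{document}
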